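\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stability for 2D attractive Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof that $N$ bosons in the plane, with an attractive mean-field interaction of range $N^{-\beta}$, are stable of the second kind below the Gagliardo--Nirenberg threshold. This is a theorem of Nam and Rougerie for $\beta<1$, and of Junge and Visconti in general. Our argument covers all $\beta$ at once and needs no confinement. It applies H\"older's inequality to one scalar martingale for each Fourier mode of the interaction.
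\end{abstract}

\maketitle

\section{Introduction}

Take $N\ge 2$ bosons in the plane, subject to an external potential $V:\R^2\to\R^+$ and to a magnetic field with vector potential $\bA:\R^2\to\R^2$. Given an even function $w:\R^2\to\R$ and an exponent $\beta\ge 0$, both independent of $N$, their Hamiltonian is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\Big\{\big(-\im\nabla_j+\bA(x_j)\big)^2+V(x_j)\Big\}+\frac{1}{N-1}\sum_{1\le i<j\le N}N^{2\beta}w\big(N^\beta(x_i-x_j)\big)
\end{equation}
on $L^2_{\rm sym}(\R^{2N})$. The gas is called stable of the second kind if $H_N\ge -CN$ with $C$ independent of $N$.

The amount of attraction that can be tolerated is governed by the best constant $a^*>0$ in the Gagliardo--Nirenberg inequality~\cite{Wei}
\begin{equation}\label{eq:GN}
\frac{a^*}{2}\int_{\R^2}|u|^4\le \|u\|_2^2\,\|\nabla u\|_2^2,\qquad u\in H^1(\R^2).
\end{equation}
Product trial states show that stability fails if $\beta>0$ and $\int w<-a^*$. The customary hypothesis in the other direction is
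\begin{equation}\label{eq:sub}
\int_{\R^2}|w_-|<a^*,\qquad w_-=\min\{w,0\}.
\end{equation}
It makes the energy of every product state non-negative. The difficulty is to rule out a collapse driven by correlations, especially in the dilute regime $\beta>1/2$, where the range of the interaction is shorter than the typical distance between particles.

Nam and Rougerie~\cite{NamRou} proved stability under~\eqref{eq:sub} for $\beta<1$. Junge and Visconti~\cite{JunVis} then removed the restriction on $\beta$. Both proofs project onto finite-dimensional spectral subspaces in order to apply a quantum de Finetti theorem, and must then control what the projection discards. The purpose of this note is to show that one can do without these steps. We treat $|\Psi|^2$ as the law of $N$ exchangeable random points, and bound their pair correlation in terms of the conditional density of one point given the others.

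\section{Main result}

We assume that
\begin{equation}\label{eq:assum}
w\in L^1(\R^2)\cap L^2(\R^2),\qquad 0\le V\in L^1_{\rm loc}(\R^2),\qquad \bA\in L^2_{\rm loc}(\R^2,\R^2).
\end{equation}
A potential $V$ that is merely bounded below is reduced to this case by adding a constant. Lower bounds on $H_N$ are meant for its quadratic form on symmetric functions in $C_c^\infty(\R^{2N})$, from which they pass to the Friedrichs extension.

\begin{theorem}[\textbf{Stability of the second kind}]\label{thm:main}\mbox{}\\
Suppose that~\eqref{eq:sub} and~\eqref{eq:assum} hold, and let $\beta\ge0$. There is a constant $C$, depending only on $w$ and $\beta$, such that
\[
H_N\ge -CN\qquad\text{for all } N\ge 2.
\]
\end{theorem}

\begin{proof}[Remarks]\mbox{}\\
\noindent\textbf{1.} The statement contains~\cite[Theorem~2.1]{NamRou}, which assumes in addition that $0<\beta<1$, that $V$ grows at least like some power $|x|^s$, and that $\bA$ grows at most exponentially. Before that, Lewin, Nam and Rougerie had treated small $\beta$ in~\cite{LNR1} and $\beta<(s+1)/(s+2)$ in~\cite{LNR2}. We claim novelty for the proof only: for trapped gases, \cite{JunVis} covers all $\beta$, and even interactions of range $e^{-N^\kappa}$ with $\kappa<1$. Such exponential scalings are not treated here, nor is the convergence to non-linear Schr\"odinger theory.

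\medskip

\noindent\textbf{2.} The proof in~\cite{NamRou} uses the information-theoretic quantum de Finetti theorem of~\cite{BraHar,LiSmi}, an eigenvalue count for the one-body Hamiltonian, the localization and second-moment estimates of~\cite{LNR2}, and a bootstrap on the energy. The proof in~\cite{JunVis} keeps the first two ingredients and combines them with a decomposition according to the occupation numbers of energy shells. None of these enters below. Apart from~\eqref{eq:GN} and the diamagnetic inequality, we rely only on Plancherel's identity and on the inequalities of H\"older, Jensen and Young.

\medskip

\noindent\textbf{3.} Several ideas are borrowed. The interaction is handled one Fourier mode at a time, as in~\cite{Rou,NamRou}. Conditioning on the first $j$ particles and averaging over $j$ is the device behind information-theoretic de Finetti theorems, quantum~\cite{BraHar} and classical~\cite{RagTan,BGK}. The martingale we use is familiar from the comparison of empirical and predictive distributions of exchangeable sequences~\cite{BPR,BCPR}. Mean-field lower bounds that only involve $|\Psi|^2$ also have a long history, see~\cite{Lew}.

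\medskip

\noindent\textbf{4.} What we add is the form of the error in Lemma~\ref{lem:cor}. It is $N^{-1/2}$ \emph{times an $L^q$ norm of the conditional expectation}, with $q$ as close to $1$ as we wish. Thanks to this factor the errors can be integrated over all modes and absorbed in the kinetic energy, with no cut-off. The choice $q=2$ yields $\beta\le1/2$, the choice $q=4/3$ yields $\beta\le1$, and letting $q$ approach $1$ yields every $\beta$.
\end{proof}

The last line of the proof gives more, at no extra cost:

\begin{corollary}[\textbf{Smallness of the binding energy}]\label{cor:bind}\mbox{}\\
In the setting of Theorem~\ref{thm:main}, for each $M>0$ there is a constant $C$, depending only on $w$, $\beta$ and $M$, such that $H_N\ge -CN^{-M}$ for all $N\ge2$.
\end{corollary}

For $\beta=0$, $V=0$ and $\bA=0$, this is the bound required by Frank and Seiringer in their analysis of point-interacting bosons. They derive it, in a stronger form, from~\cite{JunVis} and a localization argument~\cite[Section~4, Step~7]{FraSei}.

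\section{Proof}

We write $\widehat f(k)=\int_{\R^2}f(x)e^{-2\pi\im k\cdot x}\,dx$, so that $\|\widehat f\|_2=\|f\|_2$ and $\|\widehat f\|_\infty\le\|f\|_1$. Given random points $X_1,\dots,X_N$ of $\R^2$, we denote by $\E_j$ the conditional expectation given $X_1,\dots,X_j$, with $\E_0=\E$. Throughout,
\[
2\le r<\infty,\qquad \frac1q+\frac1r=1,
\]
so that $1<q\le2$. The symbol $C_r$ stands for constants depending only on $r$.

\subsection{Standard estimates}

The first lemma places~\eqref{eq:GN} in a family of inequalities with the same scaling.

\begin{lemma}[\textbf{One-body densities}]\label{lem:one}\mbox{}\\
Let $u\in H^1(\R^2)$ with $\|u\|_2=1$, and let $\rho=|u|^2$. Then
\[
\int_{\R^2}|\widehat\rho\,|^2\le\frac{2}{a^*}\|\nabla u\|_2^2
\qquad\text{and}\qquad
\int_{\R^2}|\widehat\rho\,|^q\le C_r\|\nabla u\|_2^2.
\]
\end{lemma}

\begin{proof}
The first bound is~\eqref{eq:GN} combined with Plancherel's identity. Both sides of the second are multiplied by $\lambda^2$ when $u$ is replaced by $\lambda u(\lambda\,\cdot)$, so we may suppose that $\|\nabla u\|_2=1$. Define $s$ by $2/s=1+1/q$. Since $\widehat\rho=\widehat u*\widehat{\overline u}$, Young's and H\"older's inequalities give
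\[
\|\widehat\rho\,\|_q\le\|\widehat u\|_s^2\le\big\|(1+|2\pi k|^2)^{-1}\big\|_q\int_{\R^2}(1+|2\pi k|^2)\,|\widehat u(k)|^2\,dk.
\]
The integral equals $2$, and the norm in front of it is finite because $q>1$.
\end{proof}

The second is a weak form of the Azuma--Hoeffding inequality~\cite{Azu,Hoe}.

\begin{lemma}[\textbf{Bounded martingale differences}]\label{lem:mart}\mbox{}\\
For $1\le j\le n$, let $D_j$ be a complex-valued measurable function of $X_1,\dots,X_j$ with $|D_j|\le2$ and $\E_{j-1}D_j=0$. Then
\[
\big(\E\,|D_1+\dots+D_n|^r\big)^{1/r}\le C_r\sqrt n.
\]
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may take the $D_j$ real. From $e^t\le1+t+t^2$ for $|t|\le1$ we get $\E_{j-1}\,e^{\pm D_j/(2\sqrt n)}\le1+1/n$. Using this successively for $j=n,\dots,1$, we find
\[
\E\exp\Big(\pm\frac{D_1+\dots+D_n}{2\sqrt n}\Big)\le\Big(1+\frac1n\Big)^n\le e.
\]
The claim follows, since $|t|^r\le C_r(e^t+e^{-t})$ for all real $t$.
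\end{proof}

\subsection{New estimate}

The following inequality takes the place of the quantum de Finetti theorem.

\begin{lemma}[\textbf{Pair correlations}]\label{lem:cor}\mbox{}\\
Suppose that the law of $(X_1,\dots,X_N)$ is invariant under permutations. Let $f:\R^2\to\C$ be measurable with $|f|\le1$, and set $m=\E_{N-1}f(X_N)$. Then
\[
\Big|\E\Big[f(X_1)\overline{f(X_N)}\Big]\Big|\le\E|m|^2+\frac{C_r}{\sqrt N}\big(\E|m|^q\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $1\le j\le N-1$. Exchanging $X_j$ and $X_N$ preserves the law and leaves $X_1,\dots,X_{j-1}$ in place, so
\[
\E_{j-1}f(X_j)=\E_{j-1}f(X_N)=\E_{j-1}m.
\]
Hence the variables $D_j=f(X_j)-\E_{j-1}m$ satisfy the hypotheses of Lemma~\ref{lem:mart}. By symmetry, and then by conditioning on $X_1,\dots,X_{N-1}$,
\[
\E\Big[f(X_1)\overline{f(X_N)}\Big]=\E\Big[f(X_j)\overline{f(X_N)}\Big]=\E\big[f(X_j)\,\overline m\big]=\E\,|\E_{j-1}m|^2+\E\big[D_j\,\overline m\big].
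\]
The first term on the right lies between $0$ and $\E|m|^2$, by Jensen's inequality. We now average over $j$. By H\"older's inequality and Lemma~\ref{lem:mart}, the second term contributes at most
\[
\frac{1}{N-1}\,\Big|\E\big[(D_1+\dots+D_{N-1})\,\overline m\big]\Big|\le\frac{C_r}{\sqrt N}\big(\E|m|^q\big)^{1/q}.\qedhere
\]
\end{proof}

It remains to apply this to plane waves and integrate.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bind}]
Let $\Psi\in C_c^\infty(\R^{2N})$ be symmetric with $\|\Psi\|_2=1$, and let $(X_1,\dots,X_N)$ have density $|\Psi|^2$. Put
\[
v=|w_-|,\qquad v_N=N^{2\beta}v(N^\beta\,\cdot),\qquad T=\int_{\R^{2N}}\big|\nabla_N|\Psi|\big|^2.
\]
The diamagnetic inequality~\cite[Theorem~7.21]{LieLos} states that $|(-\im\nabla_N+\bA(x_N))\Psi|\ge\big|\nabla_N|\Psi|\big|$ almost everywhere. Together with $V\ge0$, $w\ge-v$ and the symmetry of $\Psi$, it gives
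\begin{equation}\label{eq:start}
\frac1N\langle\Psi,H_N\Psi\rangle\ge T-\frac12\int_{\R^2}v_N\,g,
\end{equation}
where $g\in C_c^\infty(\R^2)$ is the probability density of $X_1-X_N$.

The vector $Y=(X_1,\dots,X_{N-1})$ has density $y\mapsto\|\Psi(y,\cdot)\|_2^2$. Given $Y$, the conditional density of $X_N$ is $\rho=u^2$, where
\[
u(x)=\frac{|\Psi(Y,x)|}{\|\Psi(Y,\cdot)\|_2}.
\]
Almost surely this random function is well defined, belongs to $H^1(\R^2)$ and satisfies $\|u\|_2=1$. Moreover $\E\|\nabla u\|_2^2=T$. Lemma~\ref{lem:one} and Fubini's theorem thus yield
\begin{equation}\label{eq:kin}
\int_{\R^2}\E|\widehat\rho(k)|^2\,dk\le\frac{2}{a^*}\,T,\qquad\int_{\R^2}\E|\widehat\rho(k)|^q\,dk\le C_rT.
\end{equation}

For $k\in\R^2$ we use Lemma~\ref{lem:cor} with $f(x)=e^{-2\pi\im k\cdot x}$. Then $m=\widehat\rho(k)$, and the lemma reads
\[
|\widehat g(k)|\le\E|\widehat\rho(k)|^2+\frac{C_r}{\sqrt N}\big(\E|\widehat\rho(k)|^q\big)^{1/q}.
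\]
By Plancherel's identity, H\"older's inequality in $k$ and~\eqref{eq:kin}, we deduce that
\begin{equation}\label{eq:int}
\int_{\R^2}v_N\,g\le\int_{\R^2}|\widehat{v_N}|\,|\widehat g|\le\frac{2}{a^*}\,\|\widehat{v_N}\|_\infty\,T+\frac{C_r}{\sqrt N}\,\|\widehat{v_N}\|_r\,T^{1/q}.
\end{equation}
Since $\widehat{v_N}(k)=\widehat v(N^{-\beta}k)$, we have $\|\widehat{v_N}\|_\infty\le\|v\|_1$ and $\|\widehat{v_N}\|_r=N^{2\beta/r}\|\widehat v\|_r$. The last norm is finite because $\widehat v\in L^2\cap L^\infty$.

Set $\eps=1-\|v\|_1/a^*$, which is positive by~\eqref{eq:sub}. We insert~\eqref{eq:int} in~\eqref{eq:start} and use the inequality $aT^{1-1/r}\le\eps T+\eps^{1-r}a^r$, valid for all $a\ge0$, to obtain
\begin{align*}
\frac1N\langle\Psi,H_N\Psi\rangle&\ge\eps T-C_r\|\widehat v\|_r\,N^{2\beta/r-1/2}\,T^{1-1/r}\\
&\ge-C_r\,\eps^{1-r}\,\|\widehat v\|_r^r\,N^{2\beta-r/2}.
\end{align*}
Taking $r=\max\{2,4\beta\}$ proves the theorem, and taking $r=4\beta+2M+2$ proves the corollary.
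\end{proof}

\end{document}
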